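\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Regularization along an analytic discontinuity locus]
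{Regularization along an Analytic Discontinuity Locus: Smoothing by Blowing up via Flattening and $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a piecewise smooth vector field whose discontinuity locus $\Sigma$ is a real analytic set with arbitrary singularities. We prove that, over a relatively compact domain, a single finite sequence of blowing-ups with centers over $\Sigma\times\{\eps=0\}$ makes the regularization by convolution of every such $X$ a smooth function of $\rho^{1/q}$ and $\rho^{1/q}\log\rho$, where $\rho$ denotes the boundary coordinates. Neither the roots nor the logarithms can be avoided. We deduce that $X$ always has a regularization which is compatible with Filippov's convention and blow-up smoothable in the $C^\infty$ sense, and we describe the sliding dynamics along singular strata. The previous smoothing theorems for regularizations required $\Sigma$ to have normal crossings.
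\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A \emph{piecewise smooth vector field} on an open set $M\subset\R^n$ is a smooth vector field $X$, defined outside a closed set $\Sigma$, whose local pieces extend smoothly across $\Sigma$. The set $\Sigma$ is its \emph{discontinuity locus}. A \emph{regularization} of $X$ is a family of smooth vector fields $X_\eps$, $\eps>0$, which tends to $X$ away from $\Sigma$ as $\eps\to0$.

The model case, going back to Filippov \cite{Fi}, has $\Sigma=\{y=0\}$ and two pieces $X_+$, $X_-$. Sotomayor and Teixeira \cite{ST} regularize it by a convex combination of $X_+$ and $X_-$ whose weights depend on $y/\eps$. Buzzi, da Silva and Teixeira \cite{BST} observed that the blowing-up $y=\eps\bar y$ turns this family into a slow-fast system which is smooth up to $\eps=0$. It is this step that makes invariant manifolds, normal forms and the other tools of smooth dynamics available for discontinuous systems.

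Panazzolo and da Silva \cite{PS} set up a framework for carrying the method over to singular discontinuity loci. They call a regularization \emph{blow-up smoothable} if, after blowing-ups over $\Sigma\times\{0\}$, it defines a smooth oriented foliation on a manifold with corners. For an analytic hypersurface $\Sigma$ they smooth the discontinuous foliation itself. For regularizations, their smoothing theorem requires $\Sigma$ to be nonsingular.

Two transverse hypersurfaces were studied in detail by Kaklamanos and Kristiansen \cite{KaK}. The most general result known to us is the Smoothing Theorem of Buzzi, Panazzolo and da Silva \cite{BPS}. It concerns the \emph{regularization by convolution} with a mollifier $m$,
\begin{equation}\label{conv}
X_\eps(x)=\int_{\R^n}X(x+\eps u)\,m(u)\,du ,
\end{equation}
and states that \eqref{conv} is blow-up smoothable when $\Sigma$ has normal crossings.

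The general case does not reduce to this one by resolving the singularities of $\Sigma$. Convolution does not commute with blowing-up, and a regularization built on the resolved manifold need not descend to a smooth vector field on $M$. The space of the variables $(x,\eps)$ has to be modified without touching any fiber $\eps>0$.

Here we solve the smoothing problem for every analytic discontinuity locus, in every dimension. The following statements hold over any relatively compact domain.

\begin{itemize}
\item There is a finite sequence of blowing-ups over $\Sigma\times\{0\}$, the same for all $X$ and $m$, after which the components of \eqref{conv} are smooth functions of $\rho_i^{1/q}$, $\rho_i^{1/q}\log\rho_i$ and the remaining coordinates, where the $\rho_i$ are the boundary coordinates. After a ramification of the boundary they are of class $C^r$, for any prescribed $r$. See \textit{Theorem \ref{main}} and \textit{Corollary \ref{Cr}}.

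\item This regularity is optimal. For the cusp, \eqref{conv} need not be blow-up smoothable. For the surface $x_1x_2=x_3^4$, weighted blowing-ups and ramifications do not suffice either. See \textit{Theorem \ref{sharp}}.
\end{itemize}

The first statement has two consequences for the dynamics.

\begin{itemize}
\item Every piecewise smooth vector field with non-flat pieces and analytic discontinuity locus has a regularization which is blow-up smoothable in the $C^\infty$ sense of \cite{PS}, equals $X$ outside the $\eps$-neighborhood of $\Sigma$, and is compatible with Filippov's convention. See \textit{Theorem \ref{exist}}.

\item Along any stratum of $\Sigma$, outside a nowhere dense subset, the hyperbolic zeros of a height map give sliding manifolds. These manifolds and the flows on them have expansions in $\eps^{1/q}$ and $\eps^{1/q}\log\eps$. See \textit{Theorem \ref{slide}}.
\end{itemize}

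Expansions in powers and logarithms are classical for integrals depending on one parameter, where they follow from the method of \cite{At}. With several parameters, Comte, Lion and Rolin \cite{CLR} describe volumes of subanalytic sets by subanalytic functions and their logarithms, and Melrose \cite{Me} obtains joint expansions for push-forwards by b-fibrations. As noted in \cite{BPS}, such expansions are what one usually expects on a manifold with corners. The difficulty is to find the manifold.

Our proof borrows from the theory of vanishing cycles in several variables. The idea of flattening a relative conormal space by modifying the base is due to Sabbah \cite{Sa1}, and its relation to fiber integrals appears in \cite{Sa2,Lo}. Brian\c con, Maisonobe and Merle \cite{BMM2} and Maisonobe \cite{Ma1} relate such geometric conditions to functional equations \emph{without slopes}. Lemma \ref{cone} and Proposition \ref{equations} are versions of their results adapted to our family, and we prove them in the form we need. The new point is that the modification can be made global, finite, and confined to $\Sigma\times\{0\}$, although the family of hypersurfaces $\{u: x+\eps u\in\Sigma\}$ is not proper. This family is trivial for $\eps\neq0$ and polynomial in $u$ modulo each power of $\eps$, and these two facts allow us to use the flattening theorem of formal geometry.

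Section \ref{s2} contains the definitions and the two counterexamples. The main theorem is proved in Section \ref{s3}, and its consequences in Section \ref{s4}.

\section{Piecewise smooth vector fields and their regularizations}\label{s2}

\subsection{Smoothable regularizations}
Throughout, $f$ is a real analytic function on an open set $M\subset\R^n$ which does not vanish identically on any component, and $\Sigma=f^{-1}(0)$. Taking sums of squares, this covers all globally defined analytic sets with empty interior, of any codimension.

A function or vector field $X$ on $M\setminus\Sigma$ is \emph{piecewise smooth} if each point of $M$ has an open neighborhood $W$ such that
\begin{equation}\label{pieces}
W\setminus\Sigma=U_1\sqcup\dots\sqcup U_l,\qquad X=X_i\ \text{ on }U_i,
\end{equation}
with $U_i$ open and $X_i$ smooth on $W$.

We fix an open set $\Omega$ with compact closure in $M$, and write $B=\Omega\times[0,\eps_0)$ with $\eps_0>0$ small. A \emph{regularization} of $X$ is a family $X_\eps(x)$ which is smooth on $B\setminus(\Sigma\times\{0\})$ and equals $X$ for $\eps=0$. A \emph{mollifier} is a smooth function $m\ge0$ of integral one, supported in the closed unit ball. For each mollifier, \eqref{conv} is a regularization.

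Blowing-ups are taken in the category of manifolds with corners. Their centers lie over $\Sigma\times\{0\}$ and are locally given by $y_1=\dots=y_c=0$, in coordinates adapted to the corners. The directional charts are
\begin{equation}\label{directional}
y_j=\pm t^{a_j},\qquad y_i=t^{a_i}\bar y_i\quad(i\le c,\ i\ne j),\qquad t\ge0,
\end{equation}
with all $a_i=1$. Allowing arbitrary positive integers $a_i$ gives the \emph{weighted} blowing-ups. These include, for $c=1$, the \emph{ramifications} $\rho=t^a$ of a boundary hypersurface.

Let $\Phi:N\to B$ be a composition of such maps. Then $\eps\circ\Phi$ and the Jacobian of $\Phi$ are locally monomials in the boundary coordinates, up to units. Let $\mu$ be the smallest product of powers of boundary defining functions for which the vector fields
$$E_i=\mu\,\Phi^*\frac{\partial}{\partial x_i},\qquad i=1,\dots,n,$$
are smooth and tangent to the boundary. If $X^i_\eps$ are the components of a regularization, its pull-back generates the same oriented foliation in the interior of $N$ as
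\begin{equation}\label{generator}
Y=\sum_{i=1}^n(X^i_\eps\circ\Phi)\,E_i .
\end{equation}

Following \cite{PS}, a regularization is \emph{blow-up smoothable} if, for some locally finite sequence of blowing-ups, this foliation has a smooth non-flat generator near each point of $N$. \emph{Non-flat} means that the Taylor series is nonzero at every point. Without this requirement, multiplication by $e^{-1/\eps}$ would smooth \eqref{conv} trivially.

\subsection{Roots and logarithms}
In the next two examples,
$$X=\frac{\partial}{\partial x_1}+\one_U\frac{\partial}{\partial x_2},\qquad\text{so that}\qquad X_\eps=\frac{\partial}{\partial x_1}+w(x,\eps)\frac{\partial}{\partial x_2},$$
with $w=\int\one_U(x+\eps u)m(u)\,du$. The mollifier is arbitrary. We choose $a\in\R^n$ such that $\tilde m(u)=m(u-a)$ is positive at the origin. Then $w(\eps a,\eps)=\int\one_U(\eps u)\tilde m(u)\,du$.

\begin{example}\label{cusp}
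Let $U=\{x_2^2<x_1^3\}\subset\R^2$. The domain of integration is $\{u_2^2<\eps u_1^3\}$, and so
\begin{equation}\label{root}
w(\eps a,\eps)=c\,\eps^{1/2}+O(\eps),\qquad c=2\int_0^\infty t^{3/2}\,\tilde m(t,0)\,dt>0 .
\end{equation}
\end{example}

\begin{example}\label{A3}
Let $U=\{x_1x_2>x_3^4\}\subset\R^3$. The domain of integration is $\{u_1u_2>\eps^2u_3^4\}$. For $\psi\in C^1_c(\R^2)$ one has
$$\int_{0<u_1u_2<\delta}\psi=-2\psi(0)\,\delta\log\delta+O(\delta),$$
with a constant depending only on the support and the $C^1$ norm of $\psi$. Taking $\delta=\eps^2u_3^4$ and integrating in $u_3$, we find a constant $w_0$ such that
\begin{equation}\label{log}
w(\eps a,\eps)=w_0+c\,\eps^2\log\eps+O(\eps^2),\qquad c=4\int_\R t^4\,\tilde m(0,0,t)\,dt>0 .
\end{equation}
\end{example}

\begin{theorem}\label{sharp}
Let $0\in\Omega$. For every mollifier, the regularizations by convolution in Examples \ref{cusp} and \ref{A3} are not blow-up smoothable. In Example \ref{A3} this remains true when weighted blowing-ups are allowed.
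\end{theorem}

\begin{proof}
Suppose that $\Phi:N\to B$ smooths the regularization. A smooth arc along which $\eps$ is not flat lifts to a smooth arc under each blowing-up. Indeed, it suffices to use the chart \eqref{directional} for which $\operatorname{ord}(y_j)/a_j$ is minimal, after raising the parameter to the power $a_j$. Hence there is a smooth arc $\gamma$ in $N$ with $\Phi(\gamma(t))=(t^Qa,t^Q)$, where $Q=1$ if there are no weights.

Let $Y$ be a smooth non-flat generator near $\gamma(0)$, and put $g=Y(x_1\circ\Phi)$. Then $Y(x_2\circ\Phi)=g\cdot(w\circ\Phi)$ is smooth, and the other components of $d\Phi(Y)$ vanish. If $g$ were flat at $\gamma(0)$, so would be $d\Phi(Y)$, since $0\le w\le1$. As the Jacobian of $\Phi$ is not flat, Cramer's rule would make $Y$ flat. So the Taylor series $\hat g$ is nonzero.

Fix an integer $\ell>3Q$. In coordinates at $\gamma(0)$, consider the arcs $\gamma_e(t)=\gamma(t)+t^\ell e$, where $e$ has positive entries. The coefficients of the series $\hat g(\gamma_e(t))$ are polynomials in $e$. They do not all vanish identically, for otherwise differentiation in $e$ would show that every derivative of $\hat g$ vanishes along $\gamma$. Choose $e$ such that $g\circ\gamma_e$ is not flat.

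Then $w\circ\Phi\circ\gamma_e$ is a bounded quotient of a smooth function by a non-flat one, so it is smooth at $t=0$. Since $|\nabla w|\le C/\eps$, it differs from $w(t^Qa,t^Q)$ by $O(t^{\ell-Q})=o(t^{2Q})$. This contradicts \eqref{root} when $Q=1$, and \eqref{log} for every $Q$.
\end{proof}

The examples suggest the following class. Let $(\rho,z)\in[0,\infty)^k\times\R^{d-k}$ be local coordinates on a manifold with corners. A \emph{power-log function with denominator $q$} is a function which is locally of the form
$$G(t_1,\dots,t_k,\;t_1\log t_1,\dots,t_k\log t_k,\;z),\qquad t_i=\rho_i^{1/q},$$
with $G$ smooth. The definition does not depend on the coordinates, and $q$ may be replaced by any multiple. These functions are continuous and form an algebra.

\section{Regularization by convolution: blowing-up and power-log expansions}\label{s3}

We can now state the main result.

\begin{theorem}\label{main}
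There are $\eps_0>0$, an integer $q\geq 1$ and a finite sequence of blowing-ups $\Phi:N\to B$, with smooth analytic centers lying over $\Sigma\times\{0\}$, all depending only on $f$ and $\Omega$, with the following property. For every piecewise smooth vector field $X$ and every mollifier $m$, the functions $X^i_\eps\circ\Phi$ defined by \eqref{conv} extend to power-log functions with denominator $q$ on $N$.
\end{theorem}

\begin{corollary}\label{Cr}
Given $r\ge1$, ramify each boundary hypersurface of $N$ to the order $(r+1)q$. Then the functions $X^i_\eps\circ\Phi$ and the generator \eqref{generator} are of class $C^r$, and the generator is tangent to the boundary.
\end{corollary}

\begin{proof}
The function $t^{r+1}\log t$ is $C^r$. The $E_i$ remain smooth and tangent to the boundary, because $\rho\,\partial_\rho$ becomes a constant multiple of $t\,\partial_t$.
\end{proof}

The time factor $\mu$ is the same for all $X$, $m$ and $r$. Thus the differentiability is not obtained by slowing down the flow near the boundary.

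We derive Theorem \ref{main} from a local statement. Fix a finite union of closed cubes $K\subset M$ containing $\overline\Omega$ in its interior. A \emph{monomial chart} is a germ at $0\in\R^d$ of a real analytic map
$$b=(\rho_1,\dots,\rho_k,z)\longmapsto(x(b),\eps(b))$$
such that $x(0)\in K$ and $\eps(b)$ is $\rho_1^{a_1}\cdots\rho_k^{a_k}$ times a positive unit, where $k\ge1$ and all $a_i\ge1$. No condition is imposed on $d$ or on the rank of the map.

\begin{theorem}\label{local}
There is an ideal $\fb$, generated by finitely many real analytic functions near $K\times\{0\}$ and containing powers of $\eps$ and of $f$, with the following property. Consider a monomial chart in which the pull-back of $\fb$ is principal, and a compact set $L\subset\R^n$. Then there are an integer $q$ and a neighborhood $O$ of $0\in\R^d$ such that
$$w(b)=\int h\big(x(b)+\eps(b)u\big)\,\varphi(b,u)\,du\qquad(\rho_1,\dots,\rho_k>0)$$
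extends to a power-log function with denominator $q$ on $O\cap\{\rho\ge0\}$, for every piecewise smooth function $h$ and every smooth $\varphi$ vanishing for $u\notin L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We apply the principalization theorem \cite{Hi,BM} to $\fb$ and the divisor $\{\eps=0\}$, over a neighborhood of $\overline\Omega\times\{0\}$. It gives a finite sequence of blowing-ups which makes $\fb$ locally principal. The centers are smooth, lie over the zeros of $\fb$, and have normal crossings with the successive total transforms of $\{\eps=0\}$.

Perform the corresponding blowing-ups of the half-space $\eps\ge0$ as a manifold with corners. At each point over $\overline\Omega\times\{0\}$, the resulting map is a monomial chart in which $\fb$ is principal. These points form a compact set. We cover it by finitely many neighborhoods given by Theorem \ref{local}, with $L$ the closed unit ball, and take a common multiple of the denominators.
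\end{proof}

The rest of the section is devoted to Theorem \ref{local}. Given a monomial chart and $u_0\in\R^n$, we complexify and work in a polydisc $\Delta\subset\C^d\times\C^n$ centered at $y_0=(0,u_0)$, which will be shrunk finitely many times. Its points are written $y=(b,u)$. We put
$$F(b,u)=f\big(x(b)+\eps(b)u\big),\qquad\theta_i=\rho_i\frac{\partial}{\partial\rho_i},$$
and denote by $V_1,\dots,V_d$ the vector fields $\theta_1,\dots,\theta_k,\partial_{z_1},\dots,\partial_{z_{d-k}}$. Let
$$\Gamma\subset\Delta\times\C_s\times\C^n_\xi,\qquad\Gamma^\sharp\subset\Delta\times\C_s\times\C^d_\eta\times\C^n_\xi$$
be the closures of the sets defined over $\{F\ne0\}$ by
$$\xi=s\,\frac{\partial_uF}{F}\qquad\text{and by}\qquad\xi=s\,\frac{\partial_uF}{F},\quad\eta_j=s\,\frac{V_jF}{F},$$
respectively. Both are irreducible analytic sets of dimension $d+n+1$, and both are cones over $\Delta$.

\subsection{Construction of the ideal}
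For a ring $A$ containing an element $\eps$, let $A\langle v\rangle$ be the $\eps$-adic completion of the polynomial ring in finitely many variables $v$. We use the formal flattening theorem of Bosch and L\"utkebohmert \cite[Theorem 4.1]{BL}, see also \cite[Chapter 5]{Ab}, in its Noetherian affine form.

\medskip
\noindent\textbf{(F)} \emph{Let $A$ be a Noetherian $\eps$-adically complete ring without $\eps$-torsion. Let $Q$ be a finite $A\langle v\rangle$-module such that $Q[1/\eps]$ is flat over $A$. Then there is an ideal $\fa\subset A$ containing a power of $\eps$ such that the pull-back of $Q$ to the formal blowing-up of $\fa$, taken modulo $\eps$-torsion, is flat over this blowing-up.}
\medskip

\begin{lemma}\label{flatten}
There is an ideal $\fb$, generated by finitely many real analytic functions near $K\times\{0\}$ and containing powers of $\eps$ and $f$, such that the following holds. In every monomial chart in which $\fb$ is principal, for every $u_0$ and small $\Delta$, the fibers of the projection $\Gamma\to\C^d_b$ have dimension at most $n+1$.
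\end{lemma}

\begin{proof}
\emph{Step 1: the formal family.} Let $\cO(K)$ be the ring of germs of holomorphic functions along $K\subset\C^n$. Since $K$ is a semianalytic Stein compact set, $\cO(K)$ is Noetherian \cite{Fr}. Its maximal ideals correspond to the points $x_0\in K$, and its completions there are the rings $\C[[x-x_0]]$. Put $A=\cO(K)[[\eps]]$.

Let $g_1,\dots,g_l\in\cO(K)[s,\xi]$ be homogeneous generators of the saturation, with respect to $f$, of the ideal generated by the $f\xi_i-s\,\partial_if$. Over a neighborhood of $K$ they define the closure of $\{f\ne0,\ \xi=s\,\partial f/f\}$. Let $v=(u,s,\xi)$. Expanding in powers of $\eps$, we regard
\begin{equation}\label{gens}
g_\nu(x+\eps u,\ \eps s,\ \xi),\qquad\nu=1,\dots,l,
\end{equation}
as elements of $A\langle v\rangle$. Let $J$ be the ideal they generate, and let $Q=A\langle v\rangle/J$.

\emph{Step 2: $Q[1/\eps]$ is flat over $A$.} The derivations
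$$\frac{\partial}{\partial x_i}-\frac1\eps\frac{\partial}{\partial u_i},\qquad
\frac{\partial}{\partial\eps}-\frac1\eps\Big(\sum_iu_i\frac{\partial}{\partial u_i}+s\frac{\partial}{\partial s}\Big)$$
annihilate the elements \eqref{gens}. So the partial derivatives of $A$ extend to derivations of $Q[1/\eps]$.

Let $\fq$ be a prime of $Q$ not containing $\eps$, and let $\fp$ be its inverse image in $A$. Apply the Jacobian criterion \cite[Theorems 30.6 and 30.8]{Mat} to the regular local ring of $A$ at a maximal ideal containing $\fp$. It gives regular parameters $t_1,\dots,t_c$ of $A_\fp$ and $A_\fp$-linear combinations $\delta_1,\dots,\delta_c$ of the partial derivatives such that $(\delta_it_j)$ is the identity matrix. The $\delta_i$ extend to $Q_\fq$.

Let $I\subset Q_\fq$ be the ideal of elements killed by a power of $t_1$. If $t_1^\ell g=0$, then applying $\delta_1$ gives
$$t_1^{\ell-1}(\ell g+t_1\delta_1g)=0,\qquad t_1^{\ell+1}\delta_1g=0 .$$
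By induction on $\ell$, it follows that $g\in t_1I$. Hence $I=t_1I$, and $I=0$ by Nakayama's lemma. The derivations $\delta_2,\dots,\delta_c$ descend to $Q_\fq/(t_1)$, where we repeat the argument. Thus $t_1,\dots,t_c$ is a regular sequence in $Q_\fq$. By the local criterion, $Q_\fq$ is flat over $A_\fp$.

\emph{Step 3: the ideal.} Let $\fa$ be given by (F), and choose $e\ge1$ with $\eps^e\in\fa$. Then $\fa$ is generated by $\eps^e$ and finitely many elements of $\cO(K)[\eps]$, so we may view it as an ideal of holomorphic functions near $K\times\{0\}$. Set
$$\fa'=\fa+(f^e),\qquad\fb=(\eps,f)\cdot\fa'\cdot\overline{\fa'},$$
where the bar conjugates the coefficients. The ideal $\fb$ has real generators and contains $\eps^{2e+1}$ and $f^{2e+1}$.

\emph{Step 4: the fibers.} Consider a monomial chart in which $\fb$ is principal. Each of its factors is then invertible, hence principal, in the local domain $\C\{b\}$. Looking at the factor $(\eps,f)$, we find two cases.

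In the first case, $\eps(b)/f(x(b))$ is holomorphic and vanishes at $0$. Then $F$ is $f(x(b))$ times a unit, so $\partial_uF/F$ is holomorphic. The set $\Gamma$ is a graph over $\Delta\times\C_s$, and the assertion is clear.

In the second case, $\eps(b)$ divides $f(x(b))$. Then $\fa$ and $\fa'$ have the same pull-back, so $\fa$ becomes invertible in $R=\C[[b]]$. Therefore $A\to R$ factors through an affine chart of the formal blowing-up of $\fa$. The completed base change to $R$ of the flat module in (F) is flat over $R$, and in particular has no $\eps$-torsion. It is a quotient of $R\langle v\rangle/JR\langle v\rangle$ by $\eps$-torsion elements. So it equals
\begin{equation}\label{sat}
R\langle v\rangle\big/\big(JR\langle v\rangle:\eps^\infty\big).
\end{equation}

Where $\eps\ne0$, the map $(b,u,s,\xi)\mapsto(x+\eps u,\eps s,\xi)$ is a submersion, and the functions \eqref{gens} define $\Gamma$. Moreover, this part of $\Gamma$ is dense in $\Gamma$. So the saturation with respect to $\eps$ of the ideal generated by \eqref{gens} defines a complex space germ at $(y_0,0,0)$ with support $\Gamma$. Saturation commutes with flat extensions. Hence the local ring of this germ has the same completion as \eqref{sat} at that point, and it is flat over $\C\{b\}$.

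Consequently the fiber of $\Gamma$ has dimension $n+1$ at $(y_0,0,0)$. By upper semicontinuity the bound holds at all nearby points. By homogeneity in $(s,\xi)$ it holds at all points over a small polydisc $\Delta$.
\end{proof}

From now on, the monomial chart is one in which $\fb$ is principal.

\subsection{The logarithmic conormal cone}
Put $\Lambda=\Gamma^\sharp\cap\{s=0\}$. This set will bound the characteristic variety of a system of differential equations for our integrals.

\begin{lemma}\label{cone}
The set $\Lambda$ has the following properties.
\begin{enumerate}
\item At each point of $\Lambda$ where $\xi=0$, also $\eta=0$.
\item The fibers of $\Lambda\to\C^d_b$ have dimension at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde\Gamma$ be the normalization of $\Gamma$. The $\eta_j=sV_jF/F$ are meromorphic functions on it, and
\begin{equation}\label{liouville}
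s\,\frac{dF}{F}=\sum_{i\le k}\eta_i\frac{d\rho_i}{\rho_i}+\sum_{j>k}\eta_j\,dz_{j-k}+\xi\cdot du .
\end{equation}
We claim that they are holomorphic. Where $\eps\ne0$, this follows from the chain rule, which gives $\eps\,\eta_j=(V_jx+u\,V_j\eps)\cdot\xi$.

Let $E$ be an irreducible component of $\{\eps=0\}\subset\widetilde\Gamma$. It has dimension $d+n$ and lies over a hyperplane $\{\rho_i=0\}$. By Lemma \ref{flatten}, its projection to $\C^d$ has generic rank $d-1$. So near a generic point of $E$ there are coordinates $(t,b',v')$ on $\widetilde\Gamma$ such that
$$E=\{t=0\},\qquad\rho_i=t^{c},\qquad F=t^{c'}\cdot\text{unit}.$$
Here $b'$ consists of the coordinates of $b$ other than $\rho_i$, and the $\rho_j$ with $j\ne i$ do not vanish. Evaluating \eqref{liouville} on the coordinate vector fields $\partial/\partial b'$ shows that the $\eta_j$ with $j\ne i$ are holomorphic there. Evaluating it on $t\,\partial_t$ gives
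$$c\,\eta_i=s\,\frac{t\,\partial_tF}{F}-\xi\cdot t\,\partial_tu .$$
Thus $\eta_i$ is holomorphic as well, and $c\,\eta_i=c's$ on $E$.

A meromorphic function on a normal space which has no poles in codimension one is holomorphic. This proves the claim. Since $\{\rho_i=0\}$ is a union of such components $E$, we also obtain, everywhere on $\widetilde\Gamma$,
\begin{equation}\label{noslope}
\rho_i=s=0\quad\Longrightarrow\quad\eta_i=0\qquad(i\le k).
\end{equation}

It follows that $\Gamma^\sharp$ is the image of $\widetilde\Gamma$, and that $\Gamma^\sharp\to\Gamma$ is a finite map. Its fiber over a point with $s=0$ and $\xi=0$ is finite and invariant under scaling. This proves (1).

For (2), it is enough to bound the dimension of an irreducible component $Z$ of $\Gamma\cap\{b=b_1,\ s=0\}$. Blow up the ideal $(b-b_1,s)$ in $\widetilde\Gamma$ and normalize. Some component $E$ of the exceptional divisor maps onto $Z$. Near a generic point of $E$, choose coordinates $(t,v')$ such that $E=\{t=0\}$ and each of $F,\rho_1,\dots,\rho_k$ is a power of $t$ times a unit.

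Evaluate \eqref{liouville} on $\partial/\partial v'$ and restrict to $E$. The left side vanishes, because $s=0$ on $E$. The terms in $dz$ vanish because $b$ is constant on $E$, and so do the terms $\eta_i\,d\rho_i/\rho_i$ with $\rho_i(b_1)\ne0$. The terms with $\rho_i(b_1)=0$ vanish by \eqref{noslope}. Hence $\xi\cdot du$ vanishes on $E$, and therefore on the regular part of $Z$. So $Z$ is isotropic in $\C^n_u\times\C^n_\xi$, and $\dim Z\le n$.
\end{proof}

\subsection{Differential equations for the rescaled pieces}
Let $\cD$ be the sheaf of rings on $\Delta$ generated by the holomorphic functions, the $V_j$ and the $\partial_{u_i}$. It is filtered by the order, and its graded ring is $\cO[\eta,\xi]$. Characteristic varieties of coherent $\cD$-modules are defined by good filtrations, as usual. Let $\cR\subset\cD$ be generated by the functions and the $\partial_{u_i}$ alone. Notice that
\begin{equation}\label{commute}
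\rho_i\cD=\cD\rho_i,\qquad[\theta_i,\cD]\subset\rho_i\cD,\qquad[V_j,\cR]\subset\cR .
\end{equation}

We write $D$ for the full sheaf of holomorphic differential operators on a complex manifold. Two known results about it are needed.

\medskip
\noindent\textbf{(D1)} (\cite{KK,BMM1}; see also the introduction of \cite{Ma2}.) \emph{Let $f_0,\dots,f_k$ be nonzero holomorphic germs. Filter $D[s_0,\dots,s_k]$ by giving degree one to the derivations and to the $s_i$. Then the characteristic variety of $D[s_0,\dots,s_k]f_0^{s_0}\cdots f_k^{s_k}$ is the closure of the set of points $\big(y,\sum s_i\,df_i/f_i,\,s_0,\dots,s_k\big)$ with $f_0\cdots f_k(y)\ne0$.}

\smallskip
In particular, each homogeneous polynomial vanishing on this set has a power which is the principal symbol of an operator annihilating $f_0^{s_0}\cdots f_k^{s_k}$.

\medskip
\noindent\textbf{(D2)} (\cite{Ka}.) \emph{If a coherent $D$-module $\mathcal M$ is holonomic outside $\{g=0\}$, then $\mathcal M[1/g]$ is holonomic. The germs at a point of endomorphisms of a holonomic $D$-module form a finite-dimensional $\C$-algebra.}
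\medskip

Let $U\subset W$ be one of the open sets in \eqref{pieces}, and let $\Delta_W$ be the set of real points of $\Delta$ where $x(b)+\eps(b)u\in W$. We call the function
$$T(b,u)=\one_U\big(x(b)+\eps(b)u\big)$$
a \emph{rescaled piece}, and regard it as a distribution on $\Delta_W\cap\{\rho_1,\dots,\rho_k>0\}$. It is locally constant where $F\ne0$.

\begin{proposition}\label{equations}
For small $\Delta$ there are a left ideal $\cI\subset\cD(\Delta)$ annihilating all rescaled pieces, an integer $\kappa\ge 0$, and nonzero polynomials $\beta_1,\dots,\beta_k\in\C[t]$, such that
\begin{enumerate}
\item $\eps^\kappa\,\cD(\Delta)\subset\cR(\Delta)+\cI$;
\item $\beta_i(\theta_i)\in\rho_i\,\cD(\Delta)+\cI$ for $i=1,\dots,k$.
\end{enumerate}
\end{proposition}

The point of (1) is that $\kappa$ does not depend on the order of the operator.

\begin{proof}
\emph{Step 1: logarithmic annihilators of $F^s$.} Let $p(y,s,\eta,\xi)$ be a homogeneous polynomial in $(s,\eta,\xi)$ which vanishes on $\Gamma^\sharp$. We show that a power of $p$ is the principal symbol of an operator $P(s)\in\cD[s]$ with $P(s)F^s=0$, where $s$ has degree one.

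Apply (D1) to $F,\rho_1,\dots,\rho_k$, with exponents $s,\sigma_1,\dots,\sigma_k$. Let $\tau_i$ be the symbol of $\partial_{\rho_i}$. Substituting $\eta_i=\rho_i\tau_i-\sigma_i$ in $p$, for $i\le k$, gives a polynomial which vanishes on the characteristic variety. Its $\ell$-th power, for some $\ell$, is the symbol of an operator $P'$ annihilating $F^s\rho^\sigma$. Moving the $\partial_{\rho_i}$ to the left, write
$$P'=\sum_\alpha\sigma^\alpha R_\alpha+\sum_i\partial_{\rho_i}P'_i ,$$
where the $R_\alpha$ contain neither $\sigma$ nor $\partial_\rho$.

For $g\in\cO[s,1/(F\rho_1\cdots\rho_k)]F^s$, consider the linear map
$$\sigma^\alpha g\,\rho^\sigma\longmapsto(-\theta-1)^\alpha g .$$
It annihilates
$\partial_{\rho_i}(\sigma^\alpha g\rho^\sigma)=\sigma^\alpha(\partial_{\rho_i}g+\sigma_ig/\rho_i)\rho^\sigma$,
because $(\theta_i+1)(g/\rho_i)=\partial_{\rho_i}g$. Applying it to $P'F^s\rho^\sigma=0$, we see that
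$$P(s)=\sum_\alpha(-\theta-1)^\alpha R_\alpha\in\cD[s]$$
annihilates $F^s$. Its symbol is obtained from that of $P'$ by setting $\tau_i=0$ and $\sigma_i=-\eta_i$. So it equals $p^\ell$.

\emph{Step 2: the ideal $\cI$.} Let $T$ be a rescaled piece. For large $\operatorname{Re}s$, the function $T|F|^s$ has as many continuous derivatives as we wish, and it is annihilated by $P(s)$ where $F\ne0$. So $P(s)(T|F|^s)=0$. By analytic continuation, this holds in the sense of distributions for $\operatorname{Re}s>0$. Letting $s\to0^+$ gives $P(0)T=0$.

Choose finitely many polynomials $p$ which define $\Gamma^\sharp$. Let $\cI$ be generated by the corresponding operators $P(0)$ and by the vector fields
\begin{equation}\label{convert}
\eps V_j-(V_jx+u\,V_j\eps)\cdot\partial_u,\qquad j=1,\dots,d .
\end{equation}
These vector fields annihilate the submersion $x(b)+\eps(b)u$, hence also $T$. The characteristic variety of $\cL=\cD/\cD\cI$ is contained in $\Lambda$.

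\emph{Step 3: proof of (1).} By Lemma \ref{cone}(1) and the Nullstellensatz, there is $\kappa$ such that every monomial $\eta^\alpha$ with $|\alpha|=\kappa+1$ lies in the ideal of $\cO_{y_0}[\eta,\xi]$ generated by $\xi_1,\dots,\xi_n$ and the polynomials $p^\ell|_{s=0}$. After shrinking $\Delta$, the operators $V^\alpha$ with $|\alpha|=\kappa+1$ therefore belong to
$$\cI+\sum_{|\alpha'|\le\kappa}\cR(\Delta)V^{\alpha'} .$$
This set contains $1$ and is stable under left multiplication by $\cR(\Delta)$ and by the $V_j$. So it is all of $\cD(\Delta)$.

Finally, $\eps$ commutes with $\cR$, and $V_j\eps/\eps$ is holomorphic. By induction, \eqref{convert} gives $\eps^{|\alpha'|}V^{\alpha'}\in\cR(\Delta)+\cI$. This proves (1), and the same argument applies on every smaller polydisc.

\emph{Step 4: proof of (2).} We prove the following assertion by descending induction on the cardinality of a set $I\subset\{1,\dots,k\}$ containing $i$.

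\smallskip
\emph{Let $\cE$ be a coherent $\cD$-module near $y_0$, with characteristic variety in $\Lambda$, such that $\rho_j\cE=0$ for all $j\in I$. Then a nonzero polynomial in $\theta_i$ annihilates $\cE$ near $y_0$.}
\smallskip

Let $\Delta_I=\{\rho_j=0,\ j\in I\}$ and $g=\prod_{j\notin I}\rho_j$. Let $\cD_I$ be the sheaf of operators on $\Delta_I$ generated by the functions, the $\partial_{u}$, and the $V_j$ with $j\notin I$. By Lemma \ref{cone}(1), the graded module of a good filtration of $\cE$ is finite over $\cO[\xi]$. Hence $\cE$ is coherent over $\cD_I$. Its characteristic variety over $\cD_I$ lies in the image of $\Lambda|_{\Delta_I}$ under the finite map which forgets the $\eta_j$, $j\in I$. By Lemma \ref{cone}(2), it has dimension at most
$$d-|I|+n=\dim\Delta_I .$$

Thus the coherent module $D_{\Delta_I}\otimes_{\cD_I}\cE$ is holonomic outside $\{g=0\}$. Its localization is $\cE[1/g]$, which is holonomic by (D2). By \eqref{commute}, $\theta_i$ acts $\cD$-linearly on $\cE$, and so it defines an endomorphism of $\cE[1/g]$. By (D2) again, there is a polynomial $\beta\ne0$ such that $\beta(\theta_i)$ vanishes on $\cE[1/g]$ near $y_0$. If $I=\{1,\dots,k\}$, then $g=1$ and we are done.

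Otherwise, the coherent submodule $\cE'=\beta(\theta_i)\cE$ is annihilated near $y_0$ by a power of $g$. Multiplying by the factors of this power one at a time gives a finite chain of submodules
$$\cE'\supset\rho_{j_1}\cE'\supset\rho_{j_2}\rho_{j_1}\cE'\supset\dots\supset0 .$$
Each successive quotient satisfies the hypotheses for a set strictly larger than $I$. The product of $\beta$ and the polynomials given by induction annihilates $\cE$. This proves the assertion.

Taking $I=\{i\}$ and $\cE=\cL/\rho_i\cL$, and shrinking $\Delta$, we obtain (2).
\end{proof}

\subsection{Expansions at the corners}
The next lemma is a variant of the usual description of polyhomogeneous functions by Euler operators \cite{Me}. Given an integer $q_0\geq1$, we call a monomial $t^\gamma(\log t)^\delta$ \emph{allowed} if either $\gamma=\delta=0$, or $\gamma\in q_0^{-1}\Z$, $\gamma>0$ and $0\le\delta\le n$.

\begin{lemma}\label{expansion}
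Let $w$ be a smooth function with bounded support on $(0,\infty)^k\times\R^{d-k}$. Suppose that there are nonzero polynomials $\beta_i$ and a constant $\kappa$ such that
\begin{equation}\label{estimates}
V^\alpha\prod_{i=1}^k\prod_{j=0}^{\ell_i-1}\beta_i(\theta_i-j)\;w=O\Big(\prod_{i=1}^k\rho_i^{\ell_i-\kappa}\Big)
\qquad\text{for all }\alpha\in\N^d,\ \ell\in\N^k .
\end{equation}
Then, for each $i$ and each value of the other variables, $w$ has an asymptotic expansion in monomials $\rho_i^\gamma(\log\rho_i)^\delta$ with $\gamma\in\beta_i^{-1}(0)+\N$. If only allowed monomials occur in these expansions, then $w$ is a power-log function with denominator $nq_0$.
\end{lemma}

\begin{proof}
First let $w$ be a function of one variable $\rho$, with values in a Fr\'echet space, satisfying \eqref{estimates} for every seminorm. Invert the factors $\theta-\gamma$ of $\prod_{j<\ell}\beta(\theta-j)$ one at a time, integrating from $0$ if $\operatorname{Re}\gamma<\ell-\kappa$ and from $1$ otherwise. This gives
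$$w=\sum_{\operatorname{Re}\gamma<\ell-\kappa}\ \sum_{\delta<\deg\beta}w_{\gamma\delta}\,\rho^\gamma(\log\rho)^\delta+O(\rho^{\ell-\kappa-1}),$$
with the same bound for all $\theta$-derivatives of the remainder. The coefficients depend linearly and continuously on $w$. In particular, the first assertion follows.

For the second, we show by induction on $k$ that $w$ is a finite sum of terms
\begin{equation}\label{finitesum}
g(\rho,z)\prod_i\rho_i^{\gamma_i}(\log\rho_i)^{\delta_i},
\end{equation}
with $g$ smooth and compactly supported, each factor allowed, and $\gamma_i\le1$. For $k=0$ there is nothing to prove. By increasing $\kappa$ and replacing the $\beta_i$ by multiples, we may assume that all terms \eqref{finitesum} satisfy \eqref{estimates}.

The functions of $(\rho_2,\dots,\rho_k,z)$ which satisfy \eqref{estimates} and have support in a fixed large box form a Fr\'echet space. Those whose expansions contain only allowed monomials form a closed subspace. We regard $w$ as a function of $\rho_1$ with values in this subspace. The coefficients of its expansion lie in the subspace, so by induction they have the required form.

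By Borel's lemma there is a finite sum $w'$ of terms \eqref{finitesum} with the same expansion in $\rho_1$. The difference $w-w'$ vanishes to infinite order at $\rho_1=0$, for every seminorm. Extended by zero to $\rho_1\le0$, it satisfies all the hypotheses with $\rho_1$ counted among the variables $z$. So the induction hypothesis applies to it as well.

Finally, an allowed monomial in $\rho$ is a polynomial in $t$ and $t\log t$, where $t=\rho^{1/(nq_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\fb$ be the ideal of Lemma \ref{flatten}. Cover $\{0\}\times L$ by finitely many polydiscs given by Proposition \ref{equations}, and choose $O$ so that they cover $\overline O\times L$. Let $q_0$ be a common denominator of the rational roots of all the polynomials $\beta_i$ which occur. These choices do not involve $h$ or $\varphi$.

Use partitions of unity in $(b,u)$ and on $M$, and absorb the smooth pieces of $h$ into $\varphi$. We are reduced to
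$$w(b)=\int T(b,u)\,\varphi(b,u)\,du ,$$
where $T$ is a rescaled piece and $\varphi\in C_c^\infty(\Delta_W)$.

Let $\cW$ be the linear span of the functions
$$w_{P,\psi}(b)=\int(PT)(b,u)\,\psi(b,u)\,du,\qquad P\in\cD(\Delta),\quad\psi\in C_c^\infty(\Delta_W),$$
where the integral is the pairing of distributions in $u$. They are smooth for $\rho_1,\dots,\rho_k>0$, as one sees by taking $x+\eps u$ as the variable of integration. The space $\cW$ has three properties.
\begin{enumerate}
\item It is stable under the $V_j$, because $V_jw_{P,\psi}=w_{V_jP,\psi}+w_{P,V_j\psi}$.
\item Each of its elements is $O(\eps^{-\kappa})$. Indeed, Proposition \ref{equations}(1) gives $\eps^\kappa PT=RT$ with $R\in\cR(\Delta)$. We integrate by parts in $u$ and use $|T|\le1$.
\item One has $\beta_i(\theta_i)\cW\subset\rho_i\cW$. This follows from Proposition \ref{equations}(2), from \eqref{commute}, and from $\theta_i\psi\in\rho_iC_c^\infty(\Delta_W)$.
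\end{enumerate}
The last property gives $\beta_i(\theta_i-j)\,\rho_i^j\cW\subset\rho_i^{j+1}\cW$. Since $\eps$ is a monomial times a unit, $w$ satisfies \eqref{estimates} with a larger $\kappa$.

It remains to check that only allowed monomials occur. Fix all the coordinates of $b$ except $t=\rho_i$, with the other $\rho_j$ positive. Consider the Mellin transform
$$\int_0^\infty t^{\lambda-1}w\,dt=\int_{t>0}t^{\lambda-1}\,T\varphi\;dt\,du .$$
As in \cite{At}, resolve the singularities of the analytic function $tF$ of the $n+1$ variables $(t,u)$. In each chart of the resolution, $t$ and the Jacobian are monomials times units, and $\one_{\{t>0\}}T$ is constant on each orthant. So the transform extends meromorphically to $\C$, with rational poles of order at most $n+1$. Since $w$ is bounded, the transform is holomorphic for $\operatorname{Re}\lambda>0$, and its pole at $0$ is at most simple.

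A nonzero term $t^\gamma(\log t)^\delta$ of the expansion, with $\delta$ maximal for this $\gamma$, produces a pole of order $\delta+1$ at $-\gamma$. Hence $\gamma$ is rational and nonnegative, $\delta\le n$, and $\delta=0$ if $\gamma=0$. Since $\gamma$ differs from a root of $\beta_i$ by an integer, it lies in $q_0^{-1}\Z$. Lemma \ref{expansion} now gives the theorem, with $q=nq_0$.
\end{proof}

\begin{remark}
Like the smoothing theorems of \cite{PS,BPS}, Theorem \ref{main} removes the discontinuities, but it makes no claim about the nature of the zeros of $Y$. Unlike those theorems, it does not give the centers explicitly.
\end{remark}

\section{Smoothable regularizations and sliding on singular strata}\label{s4}

\subsection{Existence of a smoothable regularization}
By Theorem \ref{sharp}, a smoothing theorem in class $C^\infty$ requires a regularization other than convolution. The manifold $N$ provides one.

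\begin{theorem}\label{exist}
Let $X$ be a piecewise smooth vector field whose pieces $X_i$ are non-flat. For small $\eps_0$ there are a regularization $Z_\eps$ of $X$ on $\Omega$ and a constant $C$ such that:
\begin{enumerate}
\item $Z_\eps(x)=X(x)$ whenever $\dist(x,\Sigma)>\eps$;
\item for $\eps>0$, the vector $Z_\eps(x)$ lies within $C\eps$ of the convex hull of $\{X(x'):x'\notin\Sigma,\ |x'-x|\le\eps\}$;
\item $Z_\eps$ is blow-up smoothable. More precisely, for the map $\Phi$ of Theorem \ref{main}, the functions $Z^i_\eps\circ\Phi$ are smooth on $N$ and the generator $\sum(Z^i_\eps\circ\Phi)E_i$ is non-flat.
\end{enumerate}
\end{theorem}

By (2) and the closure theorem for differential inclusions \cite[\S7]{Fi}, every uniform limit in $\Omega$ of trajectories of $Z_\eps$, as $\eps\to0$, is a Filippov solution of $X$.

\begin{proof}
We regard $x$ and $\eps$ as functions on $N$. Cover $\overline\Omega$ by finitely many open sets $W'_j\Subset W_j$, where $W_j$ has a decomposition \eqref{pieces} with pieces $(U_{ji},X_{ji})$. Choose nonnegative functions $\chi_j\in C^\infty_c(W'_j)$ with sum $1$ on $\Omega$. Take $\eps_0$ smaller than the distance from each $W'_j$ to the complement of $W_j$.

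Fix a mollifier. By Theorem \ref{main}, applied after multiplication by a cut-off function, the weights
$$w_{ji}=\int\one_{U_{ji}}(x+\eps u)\,m(u)\,du$$
extend continuously to $N_j=\{x\in W'_j\}\subset N$. They are nonnegative and $\sum_iw_{ji}=1$. So the sets $\{w_{ji}>0\}$ form an open covering of $N_j$, including its boundary. Let $(\lambda_{ji})_i$ be a smooth partition of unity subordinate to this covering, and define
$$Z=\sum_{j,i}\chi_j(x)\,\lambda_{ji}\,X_{ji}(x).$$
This is a smooth map $N\to\R^n$.

If $\lambda_{ji}\ne0$ at a point with $\eps>0$, then $U_{ji}$ meets the ball of radius $\eps$ around $x$. This gives (2). If moreover $\dist(x,\Sigma)>\eps$, then the ball, being connected, lies in $U_{ji}$. This gives (1).

It remains to arrange non-flatness. Let $G\subset N$ be the closure of the open set $\{\dist(x,\Sigma)>\eps\}$. At a point of $G$, the Taylor series of $Z$ equals that of some $X_{ji}\circ x$, by (1) and continuity. It is nonzero, because $X_{ji}$ is non-flat and the analytic map $\Phi$ has nonzero Jacobian.

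Let $\psi\ge0$ be a bounded smooth function on $N$ which is flat on $G$ and positive elsewhere. We replace $Z$ by $Z+\eps\psi c$, with $c\in\R^n$. This preserves (1), (2) and the Taylor series along $G$. Consider a stratum $\{\rho_1=\dots=\rho_k=0\}$, $k\ge0$, in a chart of $N\setminus G$ where $\eps$ is $\rho^a$ times a positive unit. On this stratum,
$$\partial_\rho^a(Z+\eps\psi c)=\partial_\rho^aZ+\psi'c\qquad\text{with }\psi'>0 .$$
By Sard's theorem, for almost every $c$ the origin is a regular value of this map. Then its value or its differential is nonzero at each point. Countably many such strata cover $N\setminus G$. So for almost every $c$, the modified map $Z$ is non-flat everywhere.

Finally, $Y=\sum Z^iE_i$ is non-flat, because $Y(x_i)=\mu Z^i$.
\end{proof}

\begin{remark}
The construction also applies to a piecewise smooth $1$-foliation with analytic discontinuity locus, in the sense of \cite{PS}, on an analytic manifold $M$ without boundary. A partition of unity gives a piecewise smooth generator. Embed $M$ analytically in a Euclidean space \cite{Gr}, and let $\pi$ be the nearest point retraction of a tubular neighborhood. Principalize the restriction to $M\times\R$ of the ideal $\fb$ attached to $f\circ\pi$. Since Theorem \ref{local} has no rank hypothesis, the weights $\int\one_{U_{ji}}(\pi(x+\eps u))m(u)\,du$ become continuous. The proof above then gives Theorem \ref{exist} with $2\eps$ in place of $\eps$ in (1) and (2), the vector $c$ being projected to $TM$.
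\end{remark}

\subsection{Sliding along a stratum}
We return to the regularization by convolution. Let $S\subset\Sigma\cap\Omega$ be a connected analytic submanifold of positive dimension, for instance a stratum of the singular set of $\Sigma$. For $p\in S$ and $v\perp T_pS$, put
\begin{equation}\label{limit}
X_S(p,v)=\lim_{\eps\to0}X_\eps(p+\eps v)
\end{equation}
whenever the limit exists. It is a convex combination of the vectors $X_i(p)$. We call its component $H(p,v)$ normal to $S$ the \emph{height map}. It takes the place of the height function which is used in \cite{PS} for a smooth hypersurface.

\begin{theorem}\label{slide}
There is a nowhere dense analytic subset $S_0\subset S$, independent of $X$ and $m$, such that $X_S$ is defined and smooth for $p\in S\setminus S_0$.

Suppose that $p_0\in S\setminus S_0$, that $H(p_0,v_0)=0$, and that $\partial_vH(p_0,v_0)$ has no eigenvalue on the imaginary axis. Then there is an integer $q$ with the following property. For each $r\ge1$ there is a $C^r$ family of normal vectors $\sigma(p,t_1,t_2)$, defined near $(p_0,0,0)$, with $\sigma(p_0,0,0)=v_0$ and $H(p,\sigma(p,0,0))=0$, such that
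$$S_\eps=\big\{p+\eps\,\sigma(p,\ \eps^{1/q},\ \eps^{1/q}\log\eps)\big\}$$
is locally invariant under $X_\eps$ for small $\eps>0$. In the coordinate $p$, the restriction of $X_\eps$ to $S_\eps$ is a $C^r$ function of $(p,\eps^{1/q},\eps^{1/q}\log\eps)$. Its value at $\eps=0$ is the sliding vector field $X_S(p,\sigma(p,0,0))$.
\end{theorem}

\begin{proof}
The restriction of $\fb$ to $S\times\R$ can be written as $\eps^a\fb'$, where $\fb'$ does not vanish identically on $S\times\{0\}$. Let $S_0$ be the zero set of $\fb'$ in $S\times\{0\}$.

Near a point of $S\setminus S_0$, take an analytic parametrization $\gamma(z)$ of $S$ and an analytic orthonormal normal frame $\nu(z)$. Then $(\rho,z,v)\mapsto(\gamma(z),\rho)$, centered at any value of $v$, is a monomial chart in which $\fb$ is principal. Theorem \ref{local} applies to
$$X_\eps\big(\gamma(z)+\eps\,\nu(z)v\big)=\int X\big(\gamma(z)+\eps u\big)\,m\big(u-\nu(z)v\big)\,du .$$
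So this is a smooth function of $z$, $v$, $t_1=\eps^{1/q}$ and $t_2=\eps^{1/q}\log\eps$. Setting $t_1=t_2=0$ proves the first assertion.

In the coordinates given by $x=\gamma(z)+\eps\,\nu(z)v$, the vector field $\eps X_\eps$ takes the form
$$z'=t_1^q\,\widetilde A(z,v,t_1,t_2),\qquad v'=\widetilde H(z,v,t_1,t_2),$$
with $\widetilde A$ and $\widetilde H$ smooth. At $t_1=t_2=0$ they are the tangential and normal components of $X_S$.

Now treat $t_1$ and $t_2$ as independent parameters. For $t_1=t_2=0$, the zeros of $H$ near $(p_0,v_0)$ form a normally hyperbolic manifold of equilibria, which is a graph over $z$. By Fenichel's theorem \cite{Fe}, it extends to a $C^r$ family of locally invariant graphs $v=\sigma(z,t_1,t_2)$. In the original time, the flow on them is $\dot z=\widetilde A(z,\sigma,t_1,t_2)$. Substituting the values of $t_1$ and $t_2$ finishes the proof.
\end{proof}

\end{document}
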